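\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\haus}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\del}{\partial}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cur}[1]{\llbracket #1 \rrbracket}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\genus}{genus}
\DeclareMathOperator{\tr}{tr}

\title[Algebraicity of entire area-minimizing surfaces]{A short proof that entire area-minimizing surfaces in $\R^4$ are algebraic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Edelen, Franco Reyna and Minter that oriented stable minimal surfaces and area-minimizing $2$-currents in $\R^4$ of quadratic area growth are algebraic. It consists of three applications of one logarithmic cutoff. The proof also shows that all components of a minimizing current are holomorphic for the same complex structure. This answers a question of those authors, and replaces their cubic bound on the singular set by the sharp quadratic one.
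\end{abstract}
\maketitle

Complex curves in $\C^2$ minimize area, by Wirtinger's inequality. Two classical results go in the other direction. Morgan \cite{morgan} showed that a minimizing sum of oriented $2$-planes is complex, and Micallef \cite{micallef} that a complete, oriented, parabolic, stable minimal surface in $\R^4$ is complex, in each case for some orthogonal complex structure. Building on these, Edelen, Franco Reyna and Minter \cite{efm} proved that an entire area-minimizing $2$-current in $\R^4$ of quadratic area growth is a finite sum of algebraic curves. They left open whether one complex structure serves for all the curves.

Their proof starts from Chang's regularity theorem \cite{chang}. It gets holomorphicity by adapting Micallef's argument, which appeals twice to the existence theorem of Fischer-Colbrie and Schoen \cite{fcs}. It gets algebraicity from Rivi\`ere's uniqueness of tangent cones at infinity \cite{riviere}, removal of singularities of analytic sets, and Chow's theorem. It then bounds the singular set by a three-case study, based on Morgan's theorem, of how curves belonging to different complex structures can meet. The sequel \cite{efm2} has another route to holomorphicity, valid in all codimensions, through asymptotic expansions at infinity. Its main theorems assume density two or a multiplicity-one tangent cone.

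In this note we keep Chang's theorem, for the passage from currents to surfaces, and replace the rest by three direct computations. Quadratic area growth gives cutoffs $\eta_R$ of Dirichlet energy $O(1/\log R)$. Inserted in the stability inequality, they make each component holomorphic. Inserted in a Caccioppoli inequality, they show that a polynomial of degree $n$ has only $O(n)$ zeros on a component unless it vanishes there identically, which forces algebraicity. Finally, they let us translate one component at almost no cost in area, until any chosen point of it meets any chosen point of another. A small neck then saves area unless the complex structures agree. With only one complex structure present, B\'ezout's theorem counts the intersections.

Several of the ingredients are borrowed, although we prove them here. The cutoffs, and the count of sheets preceding their construction, are as in \cite{efm}. The test fields and trace identity in Theorem \ref{thm:holo} are Micallef's, in the real form given by Cheng, Karigiannis and Madnick \cite{ckm}. Where those papers use \cite{fcs} we use the Cauchy--Schwarz inequality, imitating the averaging argument familiar in compact manifolds (cf.~\cite{ls}). Theorem \ref{thm:alg} is essentially a case of Stoll's theorem \cite{stoll}, and its dimension count is the Poincar\'e--Siegel method, used on noncompact manifolds by Mok \cite{mok} and Demailly \cite{demailly}. Lemma \ref{lem:neck} is Morgan's necessary condition for a pair of planes, proved by the classical comparison with a harmonic annulus. I have not seen the translation argument used for this problem before.

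\vspace{3mm}

The density at infinity of a $2$-current $T$ is
\[
\Theta_T(\infty) = \limsup_{r\to\infty} \frac{\|T\|(B_r)}{\pi r^2};
\]
for the objects considered here this is in fact a limit. The regular set $\reg T$ is the largest open part of $\spt T$ that is a smooth embedded surface, and $\sing T$ is the remainder of $\spt T$. For an immersion $F:M\to\R^4$ we use the same notation, with $\haus^2(F(M)\cap B_r)$ in place of $\|T\|(B_r)$ and $\overline{F(M)}$ in place of $\spt T$. A subset of $\R^4$ is discrete if it has no accumulation point in $\R^4$. The genus of a disconnected surface is the sum of the genera of its components.

We begin with the statement for stable surfaces, which is \cite[Theorem 0.1]{efm}.

\begin{theorem}\label{thm:M}
Suppose $M$ is a connected oriented surface without boundary and $F:M\to\R^4\equiv\C^2$ is a stable minimal immersion such that:
\begin{enumerate}
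\item[\textnormal{(i)}] for some discrete $X\subset\R^4$, compact subsets of $\R^4\setminus X$ have compact preimages;
\item[\textnormal{(ii)}] $\Theta:=\Theta_{F(M)}(\infty)$ is finite.
\end{enumerate}
Then $\overline{F(M)}=A\{p=0\}$, where $A\in O(4)$ and $p\in\C[z,w]$ is irreducible of degree $\Theta$. Moreover
\[
\#\sing F(M)+\genus(\reg F(M))\le \tfrac12(\Theta-1)(\Theta-2).
\]
\end{theorem}

For currents we prove the following.

\begin{theorem}\label{thm:main}
Suppose $T\ne0$ is an area-minimizing integral $2$-current in $\R^4\equiv\C^2$, without boundary, and $\Theta:=\Theta_T(\infty)$ is finite. Then
\begin{equation}\label{eqn:main}
T=A_\#\sum_{j=1}^k m_j\cur{\{p_j=0\}},\qquad \sum_{j=1}^k m_jd_j=\Theta,
\end{equation}
for a single $A\in O(4)$, positive integers $m_j$, and irreducible $p_j\in\C[z,w]$ of degrees $d_j\ge1$, each curve carrying its complex orientation. Moreover $\genus(\reg T)\le\frac12\sum_j(d_j-1)(d_j-2)$, and
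\begin{equation}\label{eqn:bound}
\begin{aligned}
\#\sing T+\genus(\reg T)&\le\sum_{j<l}d_jd_l+\frac12\sum_j(d_j-1)(d_j-2)\\
&\le\tfrac12\Theta(\Theta-1).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 0.5]{efm}. There the summands beyond some index $\ell\le k$ are reflected by $\sigma(z,w)=(z,\overline w)$ and rotated, subject to side conditions. Theorem \ref{thm:main} says that one can always take $\ell=k$, so that those conditions are vacuous. The bounds $\Theta^3$ and $\Theta^2/2$ given there follow from \eqref{eqn:bound}. In particular the current $\cur{\{w^2=z\}}+\sigma_\#\cur{\{w^2=z+1\}}$ of \cite[Remark 0.6]{efm} is not minimizing.
\end{remark}

\begin{remark}
Every current of the form \eqref{eqn:main} is calibrated, so the classification is complete. A union of $\Theta$ complex lines in general position gives equality throughout \eqref{eqn:bound}.
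\end{remark}

We also recover \cite[Corollary 0.9]{efm}.

\begin{cor}\label{cor:main}
If $\Theta=2$ in Theorem \ref{thm:main}, then up to an orthogonal map $T$ is either a sum of two complex affine lines, possibly equal, or a smooth conic of genus zero and multiplicity one.
\end{cor}

\section{Proof of Main Result}

We take for granted the basic theory of minimal surfaces and currents: first and second variation, real analyticity, monotonicity, and the constancy theorem (see \cite{simon} for background). Beyond this we quote only the following.
\begin{enumerate}
\item[(A)] An area-minimizing integral $2$-current in $\R^4$ without boundary has discrete singular set \cite{chang, dss}. This is not needed for Theorem \ref{thm:M}.
\item[(B)] An irreducible algebraic curve of degree $d$ in $\C^2$ has a finite number $s$ of singular points. Its nonsingular part is connected and dense, and has genus at most $\frac12(d-1)(d-2)-s$. Two distinct irreducible curves of degrees $d,d'$ have at most $dd'$ common points. See \cite[Chapter 4]{mumford} and \cite[\S5.3, \S8.3]{fulton}.
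\end{enumerate}

Surfaces carry the induced metric, and $|D|$ denotes the area of $D$. Extend the dot product complex-bilinearly to $\C^4=\R^4\otimes\C$, and call a subspace \emph{isotropic} if the product vanishes identically on it. Given an oriented immersed surface $F:M\to\R^4$ and $x\in M$, put
\[
\xi(x)=\tau_1-\ii\tau_2\in\C^4,
\]
where $\tau_1,\tau_2$ is an oriented orthonormal basis of the tangent plane. Rotating the basis multiplies $\xi(x)$ by a unit complex number. We will detect holomorphicity through the condition
\begin{equation}\label{eqn:iso}
\xi(x)\cdot\xi(y)=0\qquad\text{for all }x,y\in M.
\end{equation}
\emph{If \eqref{eqn:iso} holds, then $A^{-1}F:M\to\C^2$ is holomorphic for some $A\in O(4)$, whether or not $M$ is connected.} Indeed, the $\xi(x)$ span an isotropic subspace, necessarily of dimension one or two. Choose a Hermitian-orthogonal basis of it, $a_1-\ii a_2$ and possibly $a_3-\ii a_4$, with vectors of length $\sqrt2$. Isotropy makes the real vectors $a_j$ orthonormal, and we complete them if necessary to an orthonormal basis of $\R^4$. The complex structure $J$ with $Ja_1=a_2$ and $Ja_3=a_4$ acts as $\ii$ on the subspace, so $J\tau_1=\tau_2$ at every point. Take $A$ with columns $a_1,\dots,a_4$.

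Call $F$ \emph{admissible} if it satisfies the hypotheses of Theorem \ref{thm:M} and $F(M)\cap X=\emptyset$. We first construct the cutoffs.

\begin{lemma}[Logarithmic cutoff]\label{lem:cutoff}
If $F$ is admissible, there are a constant $C$ and Lipschitz functions $\eta_R:M\to[0,1]$, $R\ge2$, with compact support in $\{|F|\le R^2\}$, such that $\eta_R=1$ on any given compact set once $R$ is large, and
\begin{equation}\label{eqn:cutoff}
\int_M|\nabla\eta_R|^2\le\frac{C}{\log R}.
\end{equation}
\end{lemma}

\begin{proof}
We need area bounds for $\mu(U):=|F^{-1}(U)|$, which counts multiplicity. By (i), over a neighborhood of any point of $F(M)$ the immersion consists of finitely many embedded sheets through that point. By analyticity, in a smaller neighborhood any two of them either coincide or meet in a set of zero area. Hence the number $\kappa$ of sheets that coincide near $F(x)$ with the sheet of $x$ is locally constant in $x$, so constant, and almost every point of $F(M)$ has exactly $\kappa$ preimages. Now (ii) gives $\mu(B_r)=O(r^2)$ as $r\to\infty$.

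For $a\in X$ we also have $\mu(B_r(a))=O(r^2)$ as $r\to0$, by monotonicity. The usual proof applies at $a$, because cutting off the radial field $y-a$ inside $B_\epsilon(a)$ changes the first variation by $O(\mu(B_\epsilon(a)))$, and this tends to $0$ since $\mu$ is locally finite and $\mu(\{a\})=0$.

Let $\chi_R(t)$ equal $1$ for $t\le R$, $2-\log t/\log R$ for $R\le t\le R^2$, and $0$ for $t\ge R^2$. The gradient of $\chi_R(|F|)$ has length at most $1/(|F|\log R)$ and lives over $O(\log R)$ dyadic annuli. Each contributes $O(\log^{-2}R)$ to the energy, for a total of $O(1/\log R)$. In the same way, for $a\in X$ the energy of $\chi_\rho(1/|F-a|)$ tends to $0$ as $\rho\to\infty$. Let $\eta_R$ be the minimum of $\chi_R(|F|)$ and the finitely many functions $\chi_\rho(1/|F-a|)$ with $a\in X$ and $|a|\le R^2$, where $\rho\ge R$ is so large that the latter have total energy at most $1/\log R$. Its support is compact by (i).
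\end{proof}

The first application is to the stability inequality.

\begin{theorem}[Holomorphicity, after \cite{micallef}]\label{thm:holo}
Every admissible $F$ satisfies \eqref{eqn:iso}.
\end{theorem}

\begin{proof}
Let $h_{jl}$ be the second fundamental form in an orthonormal frame. On normal fields put $\cS V=\sum_{j,l}(h_{jl}\cdot V)h_{jl}$, and let $L=\Delta^\perp+\cS$ be the Jacobi operator. Stability means that
\[
Q(V,W)=\int_M\nabla^\perp V\cdot\nabla^\perp W-\cS V\cdot W
\]
is positive semidefinite on compactly supported Lipschitz normal fields. Let $I$ be rotation by $90^\circ$ in the oriented normal bundle, and put $V_j=Ie_j^\perp$, where $e_1,\dots,e_4$ is the standard basis of $\R^4$. Translations preserve minimality, so $Le_j^\perp=0$. Since $I$ is parallel, it follows that $LV_j=(\cS I-I\cS)e_j^\perp$. Therefore
\[
\sum_j|V_j|^2=2,\qquad \sum_jV_j\cdot LV_j=\tr(I^{-1}\cS I)-\tr\cS=0,
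\]
and integration by parts gives
\begin{align*}
\sum_jQ(\eta_RV_j,\eta_RV_j)&=\sum_j\int_M|\nabla\eta_R|^2|V_j|^2-\eta_R^2\,V_j\cdot LV_j\\
&=2\int_M|\nabla\eta_R|^2\longrightarrow0 .
\end{align*}
Each term on the left is nonnegative, so each tends to $0$. If $W$ is a smooth compactly supported normal field and $R$ is large, then by Cauchy--Schwarz for $Q$,
\[
\Big(\int_M LV_j\cdot W\Big)^2=Q(\eta_RV_j,W)^2\le Q(\eta_RV_j,\eta_RV_j)\,Q(W,W)\longrightarrow0.
\]
Thus $LV_j=0$ for every $j$. So the symmetric map $\cS$ commutes with $I$, and is a scalar at each point. By minimality $\cS=2GG^t$, where $G$ is the $2\times2$ matrix with columns $h_{11},h_{12}$ in an orthonormal normal frame. Hence $G^tG$ is scalar too, that is,
\begin{equation}\label{eqn:circle}
|h_{11}|=|h_{12}|,\qquad h_{11}\cdot h_{12}=0.
\end{equation}

In a local complex coordinate $\zeta$, the map $\phi=\del F/\del\zeta$ is holomorphic and is a nonzero multiple of $\xi$. From $\phi\cdot\phi=0$ we get $\phi\cdot\phi'=0$, so the tangential part of $\phi'$ is a multiple of $\phi$. Its normal part is a multiple of $h_{11}-\ii h_{12}$, so \eqref{eqn:circle} gives $\phi'\cdot\phi'=0$. Thus $E=\operatorname{span}(\phi,\phi')$ is isotropic, and differentiating again gives $\phi''\cdot\phi=\phi''\cdot\phi'=0$.

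On a disk where $\dim E=2$, the space $E$ is its own orthogonal complement for the bilinear product. So $\phi''\in E$, and $E$ is constant on the disk. If there is no such disk, then $\phi'\in\C\phi$ everywhere, and again $E$ is constant on a disk. By the identity theorem, $\xi$ lies in this fixed isotropic subspace on all of $M$.
\end{proof}

The second application uses the rate in \eqref{eqn:cutoff}.

\begin{theorem}[Algebraicity, cf.~\cite{stoll}]\label{thm:alg}
If $F:M\to\C^2$ is admissible and holomorphic, then $\overline{F(M)}=\{p=0\}$ for an irreducible polynomial $p$, and $\haus^2(F(M)\cap B_r)/\pi r^2\to\deg p$ as $r\to\infty$.
\end{theorem}

\begin{proof}
With $C$ as in \eqref{eqn:cutoff}, fix $n$ so large that $N:=\binom{n+2}{2}-1>Cn$, and pick $N$ distinct points of $M$. Polynomials of degree at most $n$ form a space of dimension $N+1$. So there is a nonzero one, $P$, such that $f=P\circ F$ vanishes at all these points. We claim that $f\equiv0$.

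If not, $f$ is an open map. After multiplying $P$ by a large constant, the $N$ points have disjoint neighborhoods whose images under $f$ each contain the unit disk. Put $v=\log(1+|f|^2)$. Then $\Delta v$ times the area form is the pullback by $f$ of the spherical area form on $\C$, which has density $4/(1+|\zeta|^2)^2$ and gives the unit disk area $2\pi$. Hence
\[
\Delta v\ge0,\qquad\int_M\Delta v\ge2\pi N.
\]
On $\spt\eta_R$ we have $0\le v<\Lambda:=4n\log R+c$, with $c$ independent of $R$. So $u=\Lambda-v$ takes values in $(0,\Lambda]$ there, and
\begin{align*}
\frac1\Lambda\int_M\eta_R^2\,\Delta v&\le-\int_M\frac{\eta_R^2}{u}\,\Delta u\\
&=\int_M|\nabla\eta_R|^2-\Big|\nabla\eta_R-\frac{\eta_R}{u}\nabla u\Big|^2\le\frac{C}{\log R}.
\end{align*}
Letting $R\to\infty$ gives $\int_M\Delta v\le4Cn<4N$, a contradiction.

Since $M$ is connected, some irreducible factor $p$ of $P$ vanishes on $F(M)$. Let $Z=\{p=0\}$, and let $Z^*$ be its nonsingular part with $X$ removed. By (B), $Z^*$ is connected and dense in $Z$. The nonempty set $F(M)\cap Z^*$ is open in $Z^*$ because $F$ is an immersion, and closed in $Z^*$ by (i). Hence $Z^*\subset F(M)\subset Z$, and $\overline{F(M)}=Z$.

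It remains to compute the density of $Z$. Let $d=\deg p$. After a unitary change of coordinates, the leading form of $p$ is a multiple of $\prod_{j=1}^d(w-\lambda_jz)$ with all $\lambda_j\ne0$. The area of the complex curve $r^{-1}Z\cap B_1$ is the sum of the areas, with multiplicity, of its projections to the two axes. The $d$ roots $w$ of $p(rz,rw)=0$ are distinct for all but finitely many $z$, and they tend to the $\lambda_jz$ as $r\to\infty$. By bounded convergence the area of the first projection tends to $\sum_j\pi/(1+|\lambda_j|^2)$. By symmetry that of the second tends to $\sum_j\pi/(1+|\lambda_j|^{-2})$. The two limits add up to $\pi d$.
\end{proof}

For the third application we need a local way to save area.

\begin{lemma}[Opening a neck, after \cite{morgan}]\label{lem:neck}
Let $M_1,M_2\subset\R^4$ be smooth embedded oriented surfaces through a common point, at which their vectors $\xi_1,\xi_2$ satisfy $\xi_1\cdot\xi_2\ne0$. Then there are closed disks $D_j\subset M_j$ and a compactly supported integral current $\Sigma$ with $\del\Sigma=\del\cur{D_1}+\del\cur{D_2}$ and mass less than $|D_1|+|D_2|$.
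\end{lemma}

\begin{proof}
Take the point to be $0$, and rotate one tangent basis so that $c=\xi_1\cdot\xi_2$ is real and positive. The curves $\gamma_1(\theta)=\operatorname{Re}(e^{\ii\theta}\xi_1)$ and $\gamma_2(\theta)=\operatorname{Re}(e^{-\ii\theta}\xi_2)$ trace the unit circles of the two tangent planes, the second one backwards, and $\int_0^{2\pi}\gamma_1\cdot\gamma_2\,d\theta=\pi c$. The harmonic map
\[
\Psi(t,\theta)=\frac{\sinh(t)\,\gamma_1(\theta)+\sinh(s-t)\,\gamma_2(\theta)}{\sinh s},\qquad(t,\theta)\in[0,s]\times S^1,
\]
therefore has the same oriented boundary as the sum of the two unit tangent disks. Its area is at most
\[
\frac12\int|\nabla\Psi|^2=\frac12\int_0^{2\pi}\big[\Psi\cdot\del_t\Psi\big]_{t=0}^{t=s}\,d\theta=\frac{2\pi\cosh s-\pi c}{\sinh s}.
\]
Fix $s$ with $2e^{-s}<c$. Then the right side equals $2\pi-\epsilon$ for some $\epsilon>0$.

For small $r$, let $D_j\subset M_j$ be the local graph over the tangent disk of radius $r$. Then $|D_j|\ge\pi r^2$, and $\del D_j$ is joined to the boundary of that tangent disk by a strip of area $O(r^3)$. The annulus $r\Psi$ and the two strips form a current $\Sigma$ with the required boundary and mass at most $(2\pi-\epsilon)r^2+O(r^3)$. This is less than $2\pi r^2$ when $r$ is small.
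\end{proof}

The results of the introduction now follow quickly.

\begin{proof}[Proof of Theorem \ref{thm:M}]
The set $F^{-1}(X)$ is closed and discrete in $M$. Deleting it makes $F$ admissible, and changes neither $\overline{F(M)}$ nor $\Theta$. By Theorem \ref{thm:holo}, $A^{-1}F$ is holomorphic for some $A\in O(4)$. Theorem \ref{thm:alg} gives $p$, and (B) gives the bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By (A), $X=\sing T$ is discrete. By the constancy theorem $T=\sum_jm_j\cur{M_j}$, where the $M_j$ are the components of $\reg T$, oriented so that $m_j\ge1$. If $K\subset\reg T$ is a compact smooth domain, connected or not, then $\|T\|=\|T-\cur K\|+\|\cur K\|$. So $\cur K$ has least mass among compactly supported integral currents with its boundary. In particular each inclusion $M_j\subset\R^4$ is minimal and stable, and hence admissible.

We claim that \eqref{eqn:iso} holds on all of $\reg T$. For two points of the same component this is Theorem \ref{thm:holo}. Suppose then that $x\in M_1$, $y\in M_2$ and $\xi(x)\cdot\xi(y)\ne0$. Put $a=x-y$, and apply Lemma \ref{lem:neck} to $M_1$ and $M_2+a$ at $x$. We obtain disks $D_j\subset M_j$ and a current $\Sigma$ with boundary $\del\cur{D_1}+\del\cur{D_2+a}$ and mass $|D_1|+|D_2|-\delta$, where $\delta>0$.

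Let $\eta_R$ be the cutoffs on $M_2$, with $R$ so large that $\eta_R=1$ on $D_2$. Choose a compact smooth domain $K\subset M_2$ containing $\spt\eta_R$ in its interior. The map
\[
\Phi(q)=q+\eta_R(q)\,a,\qquad q\in M_2,
\]
translates $D_2$ by $a$ and fixes $\del K$. Its Jacobian is at most
\[
\tfrac12|\nabla\Phi|^2=1+a\cdot\nabla\eta_R+\tfrac12|a|^2|\nabla\eta_R|^2 .
\]
The middle term vanishes almost everywhere outside $K\setminus D_2$, and it integrates to zero because $q\mapsto a\cdot q$ is harmonic on $M_2$. So the current $\Sigma+\Phi_\#\cur{K\setminus D_2}$, which has the same boundary as $\cur{D_1\cup K}$, has mass at most
\[
|D_1|+|K|-\delta+\frac{C|a|^2}{2\log R}.
\]
Since $\delta$ does not depend on $R$, for large $R$ this contradicts the minimizing property of $\cur{D_1\cup K}$. The claim is proved.

Thus a single $A\in O(4)$ makes every $A^{-1}M_j$ a complex curve with its complex orientation. By Theorem \ref{thm:alg}, $A^{-1}\overline{M_j}$ is an irreducible curve $Z_j=\{p_j=0\}$, and the area ratios of $M_j$ tend to its degree $d_j\ge1$. Hence there are at most $\Theta$ components, and $\sum_jm_jd_j=\Theta$. Since $\overline{M_j}\setminus M_j\subset X$, the $Z_j$ are distinct and \eqref{eqn:main} holds.

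Each point of $A^{-1}\sing T$ is singular on some $Z_j$ or lies on two of them. So (B) gives the genus bound and the first inequality in \eqref{eqn:bound}. For the second, put $d=\sum_jd_j\le\Theta$ and note that
\[
\sum_{j<l}d_jd_l+\sum_j\binom{d_j-1}{2}\le\sum_{j<l}d_jd_l+\sum_j\binom{d_j}{2}=\binom d2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $\sum_jm_jd_j=2$, then either every $d_j$ is $1$, or $k=m_1=1$ and $d_1=2$. In the second case the first inequality in \eqref{eqn:bound} shows that $T$ has no singular points and has genus zero.
\end{proof}

\end{document}
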